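\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compressible Navier-Stokes equations]
{Scaling invariant blow-up criteria in terms of the density for the 3-D compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strong solution of the 3-D isentropic compressible Navier-Stokes equations, possibly with vacuum, cannot break down with bounded density if $\lambda<23.88\mu$. In a smaller range of viscosities, which contains Stokes' hypothesis for every $\ga\ge1.03$, we reach the scaling invariant level. At a blow-up time the pressure leaves $L^1_tL^\infty_x$. In the whole space, the density leaves every critical Serrin class and concentrates in weak $L^{3(\ga+1)/2}$. In that range this gives the blow-up exponent $1/\ga$ conjectured by Lei and Xin.
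\end{abstract}

\maketitle

\section{Introduction}

We study the isentropic compressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-Lu+\na p=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Om}=0,
\end{aligned}\right.
\end{equation}
where $\Om$ is $\R^3$ or a smooth bounded domain of $\R^3$. The unknowns are the density $\rho\ge0$ and the velocity $u$. The pressure is $p=a\rho^\ga$ with $a>0$, $\ga>1$, and
\[
Lu=\mu\Delta u+(\mu+\lambda)\na\dv u,\qquad \mu>0,\quad 3\lambda+2\mu\ge0 .
\]

Global weak solutions with large data go back to P.-L. Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Smooth solutions, on the other hand, may implode in finite time, as was shown by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. This leads one to ask whether every singularity is a singularity of the density, and how strong it has to be.

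We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and $L^{q,\infty}$ for weak $L^q$. We also set $D^{k,q}=\{f\in L^1_{loc}:\na^kf\in L^q\}$ and $D^1_0=\{f\in L^6:\na f\in L^2,\ f|_{\partial\Om}=0\}$. Our solutions are those of Cho, Choe and Kim.

\begin{theorem}[\cite{CCK}]\label{local}
Let $q_0\in(3,6]$, $0\le\rho_0\in L^1\cap H^1\cap W^{1,q_0}$ and $u_0\in D^1_0\cap D^{2,2}$. Assume that $-Lu_0+\na p(\rho_0)=\sqrt{\rho_0}\,g$ with $g\in L^2$. Then \eqref{NS} has a unique strong solution on a maximal interval $[0,T^*)$, and for $T<T^*$
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q_0}),\qquad u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,q_0}),\\
u_t\in L^2(0,T;D^1_0),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gather*}
If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\big(\|\rho(t)\|_{H^1\cap W^{1,q_0}}+\|\na u(t)\|_2\big)=\infty$.
\end{theorem}

Our starting point is the following criterion of Sun, Wang and Zhang. For the Cauchy problem it was also found by Huang, Li and Xin \cite{HLX}.

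\begin{theorem}[\cite{SWZ}]\label{old}
If $\lambda<7\mu$ and $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\rho(t)\|_\infty=\infty$.
\end{theorem}

Wen and Zhu \cite{WZ} enlarged the range to $\lambda<\frac{29}3\mu$, which is the largest one that we know of. For $\Om=\R^3$ they also replaced $L^\infty$ by $L^q$ with $q$ sufficiently large. Haspot \cite{Has} gave explicit integrability conditions on the torus, for $\lambda=0$ and without vacuum. Lei and Xin \cite{LX} observed that the equations are invariant under
\begin{equation}\label{scaling}
(\rho,u)(t,x)\longmapsto\big(\kappa^{\frac1\ga}\rho,\ \kappa^{\frac{\ga-1}{2\ga}}u\big)\big(\kappa t,\ \kappa^{\frac{\ga+1}{2\ga}}x\big),\qquad \kappa>0 .
\end{equation}
For $\lambda<7\mu$ they excluded blow-up under the hypothesis
\begin{equation}\label{rate}
\rho(t,x)\le M(T^*-t)^{-\alpha},
\end{equation}
provided $\alpha<\min\{\frac1{\ga+3},\frac1{3\ga},\frac{r-3}{r+1}\}$, where $r\in(3,6)$ depends on the viscosities. They conjectured that the optimal exponent is $1/\ga$. All these hypotheses are strictly stronger than what \eqref{scaling} suggests. Indeed, the norm of $\rho$ in $L^\ell_tL^q_x$ is invariant exactly when
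\[
\frac\ga\ell+\frac{q_c}q=1,\qquad q_c:=\frac{3(\ga+1)}2 .
\]

Our aim is to enlarge the range of viscosities and to reach these invariant spaces. Define $r_*>2$ by
\begin{equation}\label{rstar}
\frac{2\sqrt{r_*-1}}{r_*}=\sigma_*:=\frac{2(\lambda+\mu)}{\lambda+3\mu+\sqrt{(\lambda+2\mu)^2+\mu^2}} .
\end{equation}
The number $r_*$ decreases with $\lambda/\mu$. Solving $\sigma_*=2\sqrt2/3$ shows that $r_*>3$ if and only if
\begin{equation}\label{range}
\lambda<c_*\mu,\qquad c_*=5+\tfrac13\big(14\sqrt2+8\sqrt5+6\sqrt{10}\big)=23.887\ldots
\end{equation}
In the next two theorems, $(\rho,u)$ is the solution of Theorem \ref{local}.

\begin{theorem}\label{mainA}
Assume \eqref{range}, let $3<r<r_*$, and suppose that $T^*<\infty$. Then
\begin{equation}\label{A1}
\int_0^{T^*}\|\rho(t)\|_\infty^\ell\,dt=\infty,\qquad \ell=\max\Big\{2\ga-1,\frac{r+1}{r-3}\Big\}.
\end{equation}
In particular the density is unbounded. If $\Om=\R^3$, then also
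\begin{equation}\label{A2}
\limsup_{t\uparrow T^*}\|\rho(t)\|_q=\infty,\qquad q=\max\Big\{4\ga,\frac{3(r-1)}{r-3}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{mainB}
Assume that
\begin{equation}\label{range2}
r_*>\frac{6\ga-2}{\ga-1},
\end{equation}
and suppose that $T^*<\infty$. Then
\begin{equation}\label{BKM}
\int_0^{T^*}\|p(t)\|_\infty\,dt=\infty .
\end{equation}
If $\Om=\R^3$, the following also hold, with $\eps_1>0$ depending only on $a,\ga,\mu,\lambda$.
\begin{enumerate}
\item $\rho\notin L^\ell(0,T^*;L^q)$ whenever $q_c<q\le\infty$ and $\frac\ga\ell+\frac{q_c}q\le1$.
\item For every $K>0$, $\limsup_{t\uparrow T^*}\|\rho(t)\mathbf 1_{\{\rho(t)>K\}}\|_{L^{q_c,\infty}}\ge\eps_1$.
\item $\limsup_{t\uparrow T^*}(T^*-t)\|p(t)\|_\infty\ge\eps_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under Stokes' hypothesis $3\lambda+2\mu=0$ we have $\sigma_*=\frac16$ and $r_*=72+12\sqrt{35}$. Then \eqref{range2} holds for all $\ga\ge1.03$. It also holds for $\ga=\frac75$, $\lambda\le0.49\mu$, and for $\ga=\frac53$, $\lambda\le0.95\mu$.

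By \eqref{BKM}, blow-up with \eqref{rate} is impossible for every $\alpha<1/\ga$. This is the threshold predicted in \cite{LX}. In $\R^3$, part (3) also covers $\alpha=1/\ga$ when $M$ is small, and part (1) shows that $\|\rho(t)\|_q$ is unbounded for every $q>q_c$.
\end{remark}

\begin{remark}
We have not removed the restriction on the viscosities. We do not know whether the density must blow up when $\lambda\ge c_*\mu$, nor whether Theorem \ref{mainB} holds without \eqref{range2}. By the necessary condition of Cialdea and Maz'ya (see \cite{CM}), $L$ is not $L^3$-dissipative for $\lambda>(15+12\sqrt2)\mu$. The full range therefore needs something other than the estimate of $\int\rho|u|^r$ used here and in \cite{SWZ,WZ}. The exponents in Theorem \ref{mainB} are optimal in the sense of scaling; we do not construct solutions that attain them.
\end{remark}

We close the introduction with the idea of the proofs. The range \eqref{range} comes from adding a null Lagrangian to the $L^r$ estimate of the velocity. We take this device from the work of Dindo\v s, Li and Pipher \cite{DLP} on the Lam\'e system.

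Theorem \ref{mainB} needs a different scheme. In \cite{SWZ,WZ,LX}, the velocity, its gradient and its material derivative $\dot u=u_t+u\cdot\na u$ are estimated one after another, and the successive steps do not preserve the scaling. We estimate at once the density
\[
e=\rho|u|^m+\rho|\dot u|^2+p^3,\qquad m=\frac{6\ga-2}{\ga-1},
\]
whose three terms scale alike under \eqref{scaling}. Two inequalities at fixed time, Lemmas \ref{nash} and \ref{interp}, bound the quartic term $\int|\na u|^4$ \emph{linearly} by the dissipation and by $\int pe$. What remains is thus $\int pe$, in which the pressure acts as a potential. We split this potential at a time dependent level of the density. The low part is handled by Gronwall's inequality. The high part is absorbed by the viscosity and by the damping that the pressure exerts on itself. Such a moving threshold is similar in spirit to the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}.

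\section{Preliminaries}

Integrals without a domain are taken over $\Om$. We first recall the elliptic estimates of \cite[Section 2]{SWZ}.

\begin{proposition}\label{lame}
Let $1<q<\infty$, and let $U\in D^1_0$ solve $LU=F$. Then $\|\na^2U\|_q\le C\|F\|_q$, and $\|U\|_{W^{2,q}}\le C\|F\|_q$ if $\Om$ is bounded. If $F=\na f$, then $\|\na U\|_q\le C\|f\|_q$, and for $q>3$
\begin{equation}\label{log}
\|\na U\|_\infty\le C\Big(1+\big(\|f\|_2+\|f\|_\infty\big)\ln\big(e+\|\na f\|_q\big)\Big).
\end{equation}
\end{proposition}

The next lemma is not new in substance. The substitution in its proof is that of Cialdea and Maz'ya \cite{CM}, and the null Lagrangian is used as in \cite[Section 5]{DLP}. We give the computation because we need the explicit constant.

\begin{lemma}\label{diss}
Let $2<r<r_*$. There is $c>0$ such that for all $u\in D^1_0\cap L^\infty$,
\[
\int\mu\na u:\na(|u|^{r-2}u)+(\mu+\lambda)\dv u\,\dv(|u|^{r-2}u)\ge c\int|u|^{r-2}|\na u|^2 .
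\]
\end{lemma}

\begin{proof}
Put $b=(\mu+\lambda)/\mu>0$ and $\sigma=2\sqrt{r-1}/r\in(\sigma_*,1)$, so that $1-\sigma^2=(1-2/r)^2$. Let $U=|u|^{(r-2)/2}u$, $A_{ij}=\partial_jU_i$ and $\omega=u/|u|$. Where $u\neq0$, the integrand on the left equals $\mu Q$, with
\[
Q=|A|^2-(1-\sigma^2)|A^T\omega|^2+b\big((\tr A)^2-(1-\sigma^2)(\omega\cdot A\omega)^2\big).
\]
The form $Q_0=(\tr A)^2-\tr(A^2)$ has zero integral, because $U\in D^1_0$. Also $|A|^2\ge|u|^{r-2}|\na u|^2$. It is therefore enough to find $\alpha$ for which $Q-\alpha Q_0$ is positive definite in $A$.

By rotation we may take $\omega=e_1$. With $d=A_{22}+A_{33}$,
\begin{align*}
Q-\alpha Q_0={}&\sum_{j=2,3}\big(\sigma^2A_{1j}^2+A_{j1}^2+2\alpha A_{1j}A_{j1}\big)+\big(A_{23}^2+A_{32}^2+2\alpha A_{23}A_{32}\big)\\
&+\tfrac{1+\alpha}2(A_{22}-A_{33})^2+\sigma^2(1+b)A_{11}^2+2(b-\alpha)A_{11}d+\big(b+\tfrac{1-\alpha}2\big)d^2 .
\end{align*}
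This is positive definite if $0<\alpha<\sigma$ and
\[
\Phi(\alpha):=(b-\alpha)^2-\sigma^2(1+b)\big(b+\tfrac{1-\alpha}2\big)<0 .
\]
If $b<\sigma$, take $\alpha=b$. If $b\ge\sigma$, we use the factorization
\[
\Phi(\sigma)=\tfrac{1+\sigma}2\big[(1+b)\sigma^2-2b(b+2)\sigma+2b^2\big].
\]
As a polynomial in $\sigma$, the bracket has $\sigma_*$ as its smaller root and is negative at $\sigma=b$. Hence $\Phi(\sigma)<0$, and any $\alpha$ slightly below $\sigma$ will do.
\end{proof}

\section{A priori estimates and the effective viscous flux}

Let $(\rho,u)$ be as in Theorem \ref{local}. The mass $\|\rho(t)\|_1$ is conserved. We write
\[
z=\dot u,\qquad \nu=2\mu+\lambda,\qquad G=\nu\dv u-p ,
\]
so that $G$ is the effective viscous flux and the momentum equation reads
\begin{equation}\label{mom}
\rho z=\dv\Sigma,\qquad \Sigma=\mu\na u+\big((\mu+\lambda)\dv u-p\big)I .
\end{equation}
Note that $z\in L^2(0,T;D^1_0)$ for $T<T^*$. As in \cite{SWZ}, we split $u=v+w$ with $v,w\in D^1_0$, $Lv=\na p$ and $Lw=\rho z$. By Proposition \ref{lame},
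\begin{equation}\label{vw}
\|\na v\|_q\le C\|p\|_q,\qquad\|\na^2w\|_q\le C\|\rho z\|_q\qquad(1<q<\infty).
\end{equation}
If $\Om=\R^3$, we also have $G=\Delta^{-1}\dv(\rho z)$. We abbreviate
\begin{gather*}
Y_r=\int\rho|u|^r,\qquad Z=\int\rho|z|^2,\qquad \Pi=\int p^3,\\
D_r=\int|u|^{r-2}|\na u|^2,\qquad B=\int|\na z|^2,\qquad P=\int p^4 .
\end{gather*}
The first two estimates below follow Hoff \cite{Hoff}.

\begin{lemma}\label{basic}
Let $2<r<r_*$. The functions $Y_r,Z,\Pi$ are absolutely continuous on $[0,T]$ for every $T<T^*$ (after changing $Z$ on a null set), and
\begin{align}
Y_r'+cD_r&\le C\int p^2|u|^{r-2},\label{dY}\\
Z'+cB&\le C\big(P+\|\na u\|_4^4\big),\label{dZ}\\
\Pi'+\frac{3\ga-1}\nu P&=-\frac{3\ga-1}\nu\int p^3G.\label{dPi}
\end{align}
The constants $c,C>0$ depend only on $r,\ga,\mu,\lambda$.
\end{lemma}

\begin{proof}
Test \eqref{mom} with $r|u|^{r-2}u$. The pressure contributes at most $C\int p|u|^{r-2}|\na u|$, so Lemma \ref{diss} and Cauchy's inequality give \eqref{dY}. Identity \eqref{dPi} follows from $\dot p=-\ga p\dv u$ and $\nu\dv u=p+G$.

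For \eqref{dZ} we use the identity
\[
\partial_t\partial_j\Sigma_{ij}+\partial_l(u_l\partial_j\Sigma_{ij})=\partial_j\big(\dot\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{il}\partial_lu_j\big).
\]
Commuting the material derivative with $\na$ in $\dot\Sigma$, we obtain
\[
\partial_t(\rho z)+\dv(\rho z\otimes u)=Lz+\dv F,\qquad|F|\le C\big(|\na u|^2+p|\na u|\big).
\]
In particular $\partial_t(\rho z)\in L^2(0,T;(D^1_0)')$. Since $\rho_t\in L^\infty(0,T;L^{3/2})$, mollification in time gives $Z'=2\langle\partial_t(\rho z),z\rangle-\int\rho_t|z|^2$. By the continuity equation this equals $2\langle Lz+\dv F,z\rangle$, and \eqref{dZ} follows.
\end{proof}

We now show that these quantities control the solution. Set
\[
N(t)=1+\sup_{[0,t]}(Z+\Pi)+\int_0^tB\,dt' .
\]
In the next proposition, $C$ may depend on the initial data.

\begin{proposition}\label{cont}
(1) If $\Om=\R^3$, then $\|\rho(t)\|_\infty^{\ga-1}\le CN(t)^2$ for $t<T^*$.

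(2) Suppose that $T^*<\infty$. If $\Om$ is bounded, suppose also that $\|p\|_\infty\in L^1(0,T^*)$. Then $N(t)\to\infty$ as $t\uparrow T^*$.
\end{proposition}

\begin{proof}
(1) Let $R(t)=1+\sup_{[0,t]}\|\rho\|_\infty$. We have $|G|\le C|x|^{-2}*|\rho z|$ and $\frac{6\ga}{\ga+1}>3$. Hence
\[
\|G\|_\infty^2\le C\big(\|\rho z\|_{\frac{6\ga}{\ga+1}}^2+\|\rho z\|_{\frac32}^2\big)\le C\big(\|\rho\|_{6\ga}^2+\|\rho\|_2^2\big)B\le CRNB ,
\]
where we used $\|\rho\|_{6\ga}^2\le\|\rho\|_\infty\|\rho\|_{3\ga}$ and $\|\rho\|_2^2\le\|\rho\|_\infty\|\rho\|_1$. Along particle paths,
\[
\nu\dot p=-\ga p(p+G)\le\tfrac\ga4G^2 .
\]
Integrating in time, we get $R^\ga\le C+CRN^2$, which proves (1).

(2) Assume that $N$ stays bounded. Then $\|p\|_\infty\in L^1(0,T^*)$ in both cases, by (1) or by hypothesis. Moreover $\rho$ is bounded in $L^1\cap L^{3\ga}$. The energy estimate for $L$ gives
\[
\|\na v\|_2+\|\na w\|_2\le C\big(\|p\|_2+\|\rho z\|_{\frac65}\big)\le C\big(\|p\|_2+\|\rho\|_{\frac32}^{1/2}Z^{1/2}\big)\le C .
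\]
To bound $\na\rho$ we adapt \cite[Section 5]{SWZ}. Differentiate the continuity equation and use $\|\na^2u\|_\theta\le C(\|\rho z\|_\theta+\|\na p\|_\theta)$. For $2\le\theta\le q_0$ this yields
\begin{equation}\label{grad}
\frac d{dt}\|\na\rho\|_\theta\le C\big(\|\na u\|_\infty+\|p\|_\infty\big)\|\na\rho\|_\theta+C\|\rho\|_\infty\|\rho z\|_\theta .
\end{equation}
First take $\theta=\min\{q_0,\frac{6\ga}{\ga+1}\}>3$ and $y=e+\|\na\rho\|_\theta$. Then $\|\rho\|_\infty\le Cy$, $\|\na p\|_\theta\le Cy^\ga$, and
\[
\|\rho z\|_\theta\le C\big(1+\|\rho\|_{6\ga}\big)B^{1/2}\le C\big(1+\|\rho\|_\infty+B\big)\in L^1(0,T^*).
\]
We apply Sobolev's inequality to $\na w$ and \eqref{log} to $\na v$, and find
\[
\|\na u\|_\infty\le C\|\rho z\|_\theta+C\big(1+\|p\|_\infty\big)\ln y .
\]
Thus $y'\le f\,y\ln y$ with $f\in L^1(0,T^*)$, and $y$ is bounded. It follows that $\rho$ is bounded and that $\|\na u\|_\infty\in L^1(0,T^*)$.

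Now $\|\rho z\|_\theta\le CB^{1/2}$ for all $\theta\in[2,6]$. So \eqref{grad} with $\theta=2$ and $\theta=q_0$ bounds $\rho$ in $H^1\cap W^{1,q_0}$. Since $\|\na u\|_2$ is bounded as well, this contradicts Theorem \ref{local}.
\end{proof}

\section{Scaling invariant high order a priori estimates}

Throughout this section, constants depend only on $a,\ga,\mu,\lambda,\Om$ and on the indicated parameters. We fix the exponents
\[
m=\frac{6\ga-2}{\ga-1},\quad\beta=m-2=\frac{4\ga}{\ga-1},\quad k=\frac\beta m=\frac{2\ga}{3\ga-1},\quad s=\frac{2\beta}{\beta-1}=\frac{8\ga}{3\ga+1}.
\]
They satisfy $\beta>4$, $\frac23<k<1$ and $2<s<2+k$. We put
\[
Y=Y_m,\qquad D=D_m=\int|u|^\beta|\na u|^2,\qquad S=\int|\rho z|^s .
\]
For every $\delta>0$ we have the pointwise inequalities
\begin{align}
p^2|u|^\beta&\le\delta p^4+C_\delta\,\rho^{\ga+1}|u|^m,\label{y1}\\
p^2|z|^{2k}&\le C\big(p^4+\rho|z|^{2+k}\big),\label{y2}\\
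|\rho z|^s&\le\rho^{\ga+1}|z|^2+\rho|z|^{2+k}.\label{y3}
\end{align}
To check them where $\rho>0$, write $|u|=\rho^{(\ga-1)/2}X$ in \eqref{y1}, and $|z|=\rho^{(3\ga-1)/2}X$ in the other two. Every term becomes a multiple of $\rho^{4\ga}$ times a power of $X$. The power on the left lies between the two powers on the right.

The next two lemmas hold at almost every time. The first is the key step. It uses the fact that the force $\rho z$ in \eqref{mom} points in the direction of $z$, and it requires no bound on $\rho$.

\begin{lemma}\label{nash}
We have $\displaystyle\int\rho|z|^{2+k}\le C(B+D+P)$.
\end{lemma}

\begin{proof}
Set
\[
J_1=\int\rho|z|^{2+k},\qquad J_2=\int|z|^{2k}\big(|\na u|^2+p^2\big).
\]
Both are finite, because $z\in L^6$, $\rho\in L^1\cap L^\infty$ and $\na u,p\in L^2\cap L^6$. For the same reasons, we may test \eqref{mom} with any $\varphi\in L^{6/(1+k)}$ that vanishes on $\partial\Om$ and has $\na\varphi\in L^{6/(3+k)}$. The choice $\varphi=|z|^kz$ gives
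\begin{equation}\label{J1}
J_1\le C\int\big(|\na u|+p\big)|z|^k|\na z|\le CB^{1/2}J_2^{1/2}.
\end{equation}

Next we take
\[
\varphi=\xi^2u,\qquad\xi=\big(|z|^k-|u|^{\beta/2}\big)_+ .
\]
On $\{\xi>0\}$ we have $|u|<|z|^{2/m}=|z|^{1-k}$. Consequently $\varphi$ is a $C^1$ function of $(z,u)$, $|\varphi|\le|z|^{1+k}$, and
\[
\na\varphi=\xi^2\na u+E,\qquad|E|\le C\xi\big(|\na z|+|u|^{\beta/2}|\na u|\big).
\]
In particular $|\na\varphi|\le C(|z|^k|\na z|+|z|^{2k}|\na u|)$, so $\varphi$ is admissible. Since $\mu+\lambda>0$, we obtain
\[
\mu\int\xi^2|\na u|^2\le J_1+C\int p\,\xi^2|\na u|+C\int\big(|\na u|+p\big)|E| .
\]
By Cauchy's inequality and $\xi\le|z|^k$,
\[
\int\xi^2|\na u|^2\le C\Big(J_1+B+D+\int p^2|z|^{2k}\Big).
\]
We now use $|z|^k\le\xi+|u|^{\beta/2}$ and \eqref{y2} to conclude that $J_2\le C(J_1+B+D+P)$. Inserting this in \eqref{J1} and absorbing $J_1$ proves the lemma.
\end{proof}

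The second lemma is an interpolation inequality. We prove it by the maximal function method of Hedberg \cite{Hed}; compare also \cite{MS}.

\begin{lemma}\label{interp}
For $0<\tau\le1$ we have $\|\na u\|_4^4\le C(1+P+\tau S)+C_\tau D$.
\end{lemma}

\begin{proof}
If $\Om=\R^3$, let $H=\na w$. If $\Om$ is bounded, let $H$ be a Sobolev extension of $\na w$ to $\R^3$. In both cases $\|\na H\|_{L^s(\R^3)}^s\le CS$ by Proposition \ref{lame}. We extend all other functions by zero. With $\mathcal M$ the Hardy-Littlewood maximal operator, put
\[
V_1=\mathcal M(|\na H|),\qquad V_2=\mathcal M\big(|u|^{\beta/2}|\na u|\big).
\]
There is $\delta_0>0$, with $\delta_0=\infty$ for $\R^3$, that has the following property. For $x\in\Om$ and $0<\delta<\delta_0$, one can find $0\le\eta\in C_c^\infty(\Om\cap B_\delta(x))$ with $\int\eta=1$ and $\eta+\delta|\na\eta|\le C\delta^{-3}$. We write
\[
\na u(x)=\Big(\na v(x)-\int\eta\na v\Big)+\Big(H(x)-\int\eta H\Big)+\int\eta\na u .
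\]
For almost every $x$ and all such $\delta$, the first term is at most $C\mathcal M(|\na v|)(x)$. The second is at most $C\delta V_1(x)$, by Poincar\'e's inequality.

In the third term, let $h>0$ and split $u=u^h+(u-u^h)$ with $u^h=u\min\{1,h/|u|\}$. We integrate by parts in the term containing $u^h$. For the other term we use
\[
|\na(u-u^h)|\le|\na u|\mathbf 1_{\{|u|>h\}}\le h^{-\beta/2}|u|^{\beta/2}|\na u| .
\]
Altogether, at the point $x$,
\begin{equation}\label{point}
|\na u|\le C\Big(\mathcal M(|\na v|)+\delta V_1+\frac h\delta+h^{-\beta/2}V_2\Big).
\end{equation}

Let $\Lambda_0=0$ if $\Om=\R^3$. Otherwise fix $\Lambda_0>0$ with $\Lambda_0^{2/\beta-1}<\delta_0$. We may assume $u\not\equiv0$, so that $V_2>0$. Choose
\[
\Lambda^4=\tau V_1^s+\tau^{\frac{1-\beta}2}V_2^2+\Lambda_0^4,\qquad h=\tau^{1/s}\Lambda^{2/\beta},\qquad\delta=\frac h\Lambda<\delta_0 .
\]
Since $\frac4s=2-\frac2\beta$ and $\frac\beta{2s}=\frac{\beta-1}4$, each of the last three terms in \eqref{point} is at most $\Lambda$. We raise \eqref{point} to the fourth power and integrate over $\Om$. The maximal theorem in $L^4$, $L^s$ and $L^2$, together with \eqref{vw}, completes the proof.
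\end{proof}

Let $0<\eps\le1$. We call a measurable function $K\ge0$ on $(0,T^*)$ an \emph{$\eps$-threshold} if, for almost every $t$,
\begin{equation}\label{form}
\int_{\{\rho(t)>K(t)\}}\rho(t)^{\ga+1}\phi^2\le\eps\int|\na\phi|^2\qquad\text{for all }\phi\in D^1_0 .
\end{equation}
If $\Om$ is bounded, we require in addition that $K(t)\ge\|\rho(t)\|_\infty$. The function $K(t)=\|\rho(t)\|_\infty$ is always an $\eps$-threshold.

\begin{proposition}\label{lyap}
Assume \eqref{range2}. There are $\eps_0,C_1>0$, depending only on $a,\ga,\mu,\lambda,\Om$, such that for every $\eps_0$-threshold $K$ and every $t<T^*$,
\[
N(t)\le C_0\exp\Big(C_1\int_0^t\big(1+K^\ga\big)\,dt'\Big).
\]
Here $C_0$ depends also on the initial data.
\end{proposition}

\begin{proof}
Let $K$ be an $\eps$-threshold, with $\eps\le1$ to be chosen. Only the constants written $C_\eps$ will depend on $\eps$. By \eqref{form},
\begin{equation}\label{hardy}
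\int\rho^{\ga+1}\phi^2\le\eps\int|\na\phi|^2+K^\ga\int\rho\phi^2 .
\end{equation}
Taking $\phi=|z|$, and using \eqref{y3} and Lemma \ref{nash}, we get
\begin{equation}\label{S}
S\le C(B+D+P)+K^\ga Z .
\end{equation}

\emph{The material derivative.} Insert Lemma \ref{interp} and \eqref{S} in \eqref{dZ}. Fix $\tau$ so small that the term $C\tau B$ is absorbed on the left. This gives
\begin{equation}\label{e1}
Z'+c_1B\le C_2\big(1+D+P+K^\ga Z\big).
\end{equation}

\emph{The pressure.} We estimate $\int p^3|G|$ in \eqref{dPi}. By Young's inequality,
\[
\int_{\{\rho\le K\}}p^3|G|\le\eps\int G^4+C_\eps K^\ga\Pi .
\]
The set $\{\rho>K\}$ is empty if $\Om$ is bounded. If $\Om=\R^3$, we distinguish whether or not $|G|\le p/2$, and find
\[
p^3|G|\le\tfrac12p^4+C\rho^{\ga+1}|G|^{3-\frac1\ga}.
\]
For almost every $t$ we have $G\in H^1\cap L^\infty$, so we may apply \eqref{form} to $\phi=|G|^{(3\ga-1)/(2\ga)}$. Since $\frac14(1-\frac1\ga)+\frac2s=1$ and $\|\na G\|_s\le C\|\rho z\|_s$,
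\[
\int_{\{\rho>K\}}\rho^{\ga+1}|G|^{3-\frac1\ga}\le C\eps\int|G|^{1-\frac1\ga}|\na G|^2\le C\eps\Big(\int G^4+S\Big).
\]
Lemma \ref{interp} with $\tau=1$ gives $\int G^4\le C(1+P+S+D)$. Combining these bounds with \eqref{S}, we arrive at
\begin{equation}\label{e2}
\Pi'+c_2P\le C\eps(1+B+D+P)+C_\eps K^\ga(Z+\Pi),\qquad c_2=\frac{3\ga-1}{2\nu}.
\end{equation}

\emph{The velocity.} By \eqref{range2}, we may use \eqref{dY} with $r=m$. We apply \eqref{y1} with a small fixed $\delta$, and then \eqref{hardy} with $\phi=|u|^{m/2}$. The result is
\begin{equation}\label{e3}
Y'+c_3D\le\tfrac12c_2P+C\eps D+CK^\ga Y .
\end{equation}

Let $c_4=\min\{c_2/2,c_3\}$, $A=1+2C_2/c_4$ and $\mathcal F=1+Z+A(Y+\Pi)$. Add \eqref{e1} to $A$ times the sum of \eqref{e2} and \eqref{e3}:
\[
\mathcal F'+c_1B+C_2(D+P)\le CA\eps(B+D+P)+C_\eps(1+K^\ga)\mathcal F .
\]
Now fix $\eps=\eps_0$ with $CA\eps_0\le\frac12\min\{c_1,C_2\}$. Then $\mathcal F'+\frac12c_1B\le C_1(1+K^\ga)\mathcal F$. As $\mathcal F(0)$ is finite, Gronwall's inequality finishes the proof.
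\end{proof}

\section{Proof of Theorems \ref{mainA} and \ref{mainB}}

\begin{proof}[Proof of Theorem \ref{mainA}]
We argue by contradiction. There are two cases: (a) the integral in \eqref{A1} is finite; (b) $\Om=\R^3$ and the norm in \eqref{A2} is bounded. Constants may now depend on these bounds, on $T^*$ and on the initial data.

In case (a),
\[
\int p^2|u|^{r-2}\le C\|\rho\|_\infty^{2\ga-1}(1+Y_r).
\]
In case (b), since $\|u\|_{3r}^r\le CD_r$ by Sobolev's inequality,
\[
\int p^2|u|^{r-2}\le\|p\|_{\frac{3r}{r+1}}^2\|u\|_{3r}^{r-2}\le CD_r^{1-\frac2r}.
\]
In both cases \eqref{dY} implies $D_r\in L^1(0,T^*)$. Hence $\|u\|_{3r}^r\in L^1(0,T^*)$.

Write $\na w=\na u-\na v$ in one factor of $|\na w|^4$, and integrate by parts in the term containing $\na u$. This gives
\[
\int|\na w|^4\le C\int|u||\na w|^2|\na^2w|+\int|\na w|^3|\na v| .
\]
Define $\theta$ by $\frac1\theta=\frac12-\frac1{3r}$. H\"older's inequality and \eqref{vw} yield
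\[
\|\na u\|_4^4\le CP+C\|u\|_{3r}^2\|\rho z\|_\theta^2 .
\]
We also have $|\Pi'|\le C(P+\|\na u\|_4^4)$ by \eqref{dPi}. Together with \eqref{dZ}, this shows that
\begin{equation}\label{last}
(Z+\Pi)'+cB\le CP+C\|u\|_{3r}^2\|\rho z\|_\theta^2 .
\end{equation}

In case (a), $P\le\|p\|_\infty\Pi$, and $\|p\|_\infty$ is integrable because $\ell\ge\ga$. By H\"older's and Sobolev's inequalities,
\[
\|\rho z\|_\theta^2\le C\|\rho\|_\infty^{1+\frac1r}Z^{1-\frac1r}B^{\frac1r}.
\]
By Young's inequality, the last term of \eqref{last} is at most
\[
\tfrac c2B+C\Big(\|u\|_{3r}^r+\|\rho\|_\infty^{\frac{r+1}{r-3}}\Big)Z .
\]
In case (b), $P\le C$ and
\[
\|\rho z\|_\theta^2\le C\|\rho\|_{\frac{3(r-1)}{r-3}}^{2-\frac2r}Z^{\frac2r}B^{1-\frac2r}\le CZ^{\frac2r}B^{1-\frac2r}.
\]
The last term of \eqref{last} is then at most $\frac c2B+C\|u\|_{3r}^rZ$.

In either case Gronwall's inequality shows that $N$ is bounded on $[0,T^*)$. This contradicts Proposition \ref{cont}(2).
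\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Propositions \ref{lyap} and \ref{cont}(2) show that
\begin{equation}\label{master}
\int_0^{T^*}K(t)^\ga\,dt=\infty\qquad\text{for every $\eps_0$-threshold }K .
\end{equation}
Indeed, if the integral were finite, $N$ would be bounded. When $\Om$ is bounded we would also have $\|p\|_\infty\le aK^\ga\in L^1(0,T^*)$. The choice $K=\|\rho\|_\infty$ in \eqref{master} gives \eqref{BKM}.

From now on $\Om=\R^3$. We have $q_c/(\ga+1)=\frac32$, and $D^1_0$ embeds in the Lorentz space $L^{6,2}$. Therefore
\[
\int_{\{\rho>K\}}\rho^{\ga+1}\phi^2\le C\|\rho\mathbf 1_{\{\rho>K\}}\|_{L^{q_c,\infty}}^{\ga+1}\int|\na\phi|^2 .
\]
We fix $\eps_1>0$ so small that $2\ga C_1\eps_1<a(\ga-1)$, and that \eqref{form} holds with $\eps=\eps_0$ whenever $\|\rho\mathbf 1_{\{\rho>K\}}\|_{L^{q_c,\infty}}\le\eps_1$.

(1) The case $q=\infty$ follows from \eqref{BKM}. For $q_c<q<\infty$ we have $\int_{\{\rho>K\}}\rho^{q_c}\le K^{q_c-q}\|\rho\|_q^q$. Hence
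\[
K(t)=\big(\eps_1^{-q_c}\|\rho(t)\|_q^q\big)^{\frac1{q-q_c}}
\]
is an $\eps_0$-threshold. By \eqref{master}, $\|\rho\|_q^{\ga q/(q-q_c)}$ is not integrable on $(0,T^*)$. Since $\ell\ge\ga q/(q-q_c)$ and $T^*<\infty$, this proves (1).

(2) Suppose that the upper limit is smaller than $\eps_1$ for some constant $K_0$. For $t_0$ close to $T^*$, the function equal to $\|\rho(t)\|_\infty$ on $(0,t_0]$ and to $K_0$ on $(t_0,T^*)$ is a bounded $\eps_0$-threshold. This contradicts \eqref{master}.

(3) Suppose that $(T^*-t)\|p(t)\|_\infty\le\eps_1$ near $T^*$. Proposition \ref{lyap} with $K=\|\rho\|_\infty$ gives $N(t)\le C(T^*-t)^{-C_1\eps_1/a}$. By Proposition \ref{cont}(1),
\[
\|p(t)\|_\infty\le CN(t)^{\frac{2\ga}{\ga-1}}\le C(T^*-t)^{-\frac{2\ga C_1\eps_1}{a(\ga-1)}} .
\]
The right side is integrable by our choice of $\eps_1$. This contradicts \eqref{BKM}.
\end{proof}

\end{document}
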